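\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\def\gl{\mathrm{gl.dim}}
\def\rad{\mathrm{rad}}
\def\Hom{\mathrm{Hom}}
\def\End{\mathrm{End}}
\def\Ker{\mathrm{Ker}}
\def\per{\mathrm{per}}
\def\add{\mathrm{add}}
\def\thick{\mathrm{thick}}
\def\Cone{\mathrm{Cone}}
\def\GL{\mathrm{GL}}
\def\EL{\mathrm{EL}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cQ{\mathcal{Q}}
\def\cM{\mathscr{M}}
\def\dq{/^{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\large\bf Quotients of algebras of finite global dimension and singularity categories}
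\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite dimensional algebra $B$ over a perfect field is a quotient of a finite dimensional algebra of finite global dimension if and only if $NK_1(B)=0$. In characteristic zero this is a converse to Lenzing's trace theorem. The same condition determines which generalized cluster categories are singularity categories of finite dimensional algebras. As applications in characteristic zero, every isolated quotient singularity is singularly equivalent to a finite dimensional algebra, and the dg cluster category of a Jacobi-finite quiver with potential is the singularity category of a finite dimensional algebra exactly when the potential is rigid.
\end{abstract}

{\footnotesize {\bf Mathematics Subject Classification (2020)}: 16E10; 16E20; 16E35; 16E45; 18G80.}

\medskip

{\footnotesize {\bf Keywords}: Global dimension; Vertex removal; Singularity categories; Derived quotients; Cluster categories; Quotient singularities.}

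\section{\large Introduction}

Let $A$ be a finite dimensional algebra and $e\in A$ an idempotent. The passage from $A$ to $eAe$ is called {\it vertex removal}, and the part being removed is the algebra $A/AeA$. The basic hypothesis in this reduction is that the simple $A/AeA$-modules have finite projective dimension over $A$. Under one more finiteness condition, vertex removal is an eventually homological isomorphism and preserves singularity categories \cite{PSS14}. Qin \cite{Qin22} showed that it then also preserves Gorenstein defect categories, stable categories of Gorenstein projective modules and several homological conjectures.

By a theorem of Auslander \cite{Aus71}, every finite dimensional algebra occurs as $eAe$, even with $\gl\, A<\infty$. The algebra $A/AeA$ is far from arbitrary. Lenzing's trace theorem \cite{Len69} implies that a quotient $B$ of a finite dimensional algebra of finite global dimension satisfies
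\begin{equation}\label{eq-Lenzing}
\rad\, B\subseteq [B,B],
\end{equation}
where $[B,B]$ is the span of the commutators. This is the source of the no loop theorem for bound quiver algebras \cite{Igu90}. Igusa, Liu and Paquette \cite{ILP11} proved (\ref{eq-Lenzing}) for $B=A/AeA$ under the basic hypothesis above. In the other direction, Dlab and Ringel showed that every quiver without loops carries an algebra of global dimension at most two, see \cite[Section 3]{HZ13}. This settles the case of bound quiver algebras $B$ with radical square zero.

So which algebras can be removed, and which are quotients of algebras of finite global dimension? The two questions have the same answer, given in Theorem~\ref{thm-quotient}. We write $NK_1(B)$ for the kernel of $K_1(B[t])\to K_1(B)$.

\medskip

{\bf Theorem I.} {\it Let $B$ be a finite dimensional algebra over a field $k$ such that $B/\rad\, B$ is separable. The following are equivalent.

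{\rm (i)} $B$ is a quotient of a finite dimensional algebra of finite global dimension.

{\rm (ii)} $B\cong\Lambda/\Lambda e\Lambda$ for a finite dimensional algebra $\Lambda$ of finite global dimension and an idempotent $e$.

{\rm (iii)} $B\cong A/AeA$ for a finite dimensional algebra $A$ and an idempotent $e$ such that the simple $B$-modules have finite projective dimension over $A$.

{\rm (iv)} $NK_1(B)=0$.

\noindent If $k$ has characteristic zero, or if $B$ is positively graded with $B_0$ semisimple, these conditions are equivalent to $\rad\, B\subseteq[B,B]$.}

\medskip

Separability is automatic over a perfect field and for bound quiver algebras. In characteristic two, (\ref{eq-Lenzing}) is not sufficient in general, see Example~\ref{ex-char2}.

The {\it singularity category} of a noetherian algebra $C$ is $D_{sg}(C)=\cD^b(\mathrm{mod}\,C)/\per\, C$. To control it we replace $\Lambda/\Lambda e\Lambda$ by the {\it derived quotient} $\cB=\Lambda\dq e$, a dg algebra with $H^0\cB=\Lambda/\Lambda e\Lambda$. If $\gl\,\Lambda<\infty$, then by Kalck and Yang \cite{KY16,KY18} the category $D_{sg}(e\Lambda e)$ is the {\it generalized cluster category} $\cC(\cB)=\per\,\cB/\cD_{fd}(\cB)$. Dg algebras with the same finiteness properties, which we call {\it admissible} (Definition~\ref{def-adm}), also arise from quivers with potential and from noncommutative resolutions of isolated singularities. Theorem~\ref{thm-derived} determines which of them come from finite dimensional algebras.

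\medskip

{\bf Theorem II.} {\it For an admissible dg algebra $\cB$, the following are equivalent.

{\rm (i)} $\cB$ is quasi-isomorphic to $\Lambda\dq e$ for a finite dimensional algebra $\Lambda$ of finite global dimension and an idempotent $e$.

{\rm (ii)} $\cC(\cB)$ is dg equivalent to the singularity category of a finite dimensional algebra.

{\rm (iii)} $NK_1(H^0\cB)=0$.}

\medskip

The last condition is easy to test in two classical situations.

\medskip

{\bf Corollary I.} (Corollary~\ref{cor-quot-sing}) {\it Let $V$ be a finite dimensional vector space and $G\subseteq\GL(V)$ a finite group of order invertible in $k$, acting freely on $V\setminus\{0\}$. Then $D_{sg}(k[[V]]^G)\simeq D_{sg}(C)$ for a finite dimensional algebra $C$.}

\medskip

For cyclic quotient surface singularities this is due to Kalck and Karmazyn \cite{KK17}, who give explicit local algebras $C$. Corollary I places no restriction on the dimension or on the structure of the group.

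\medskip

{\bf Corollary II.} (Corollary~\ref{cor-QP}) {\it Let $(Q,W)$ be a Jacobi-finite quiver with potential over a field of characteristic zero. Its cluster category is dg equivalent to the singularity category of a finite dimensional algebra if and only if $(Q,W)$ is rigid.}

\medskip

Finite dimensional models were known for special families, such as the rigid potentials attached to elements of Coxeter groups \cite{BIRS11,ART11}. Obstructions coming from loops and $2$-cycles were used by Kalck, Klapproth and Pavic \cite{KKP24}. We also show that the algebras of Theorem I form a class which is invariant under the eventually homological isomorphisms of \cite{Qin22}.

The main step is (iv)$\Rightarrow$(iii) in Theorem I. It is easy to write $B=\Gamma/\Gamma e\Gamma$ as in (iii) with $\Gamma$ infinite dimensional. Our $\Gamma$ is a free analogue of the Auslander order of a singular curve \cite{BD11}. We then lift elementary matrices across a conductor square, as in Milnor patching \cite{Mil71}, and use them to cut $\Gamma$ down to a finite dimensional algebra without disturbing the resolutions of the simple $B$-modules.

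Section 2 fixes notation and compares $NK_1(B)=0$ with (\ref{eq-Lenzing}). Theorems I and II are proved in Sections 3 and 4. Section 5 contains the applications and two examples.

\section{\large Definitions and conventions}

We work over a field $k$, and $\otimes$ means $\otimes_k$. Modules are right modules unless stated otherwise, and $k$ acts centrally on bimodules. The letter $B$ denotes a finite dimensional algebra with radical $J$. If $B/J$ is separable, we write $B=S\oplus J$ with a separable subalgebra $S$, by the Wedderburn--Malcev theorem. Every $S$-bimodule is then a projective bimodule.

For a ring $L$, let $\EL(L)\subseteq\GL(L)$ be the stable elementary group, so that $K_1(L)=\GL(L)/\EL(L)$. For $i\geq0$ put $NK_i(L)=\Ker(K_i(L[t])\to K_i(L))$, where $t\mapsto0$. We use two classical facts, see \cite[Chapters II and III]{Wei13}. If $L$ is noetherian of finite global dimension, then $NK_0(L)=NK_1(L)=0$. If $1+ab$ is a unit, then $1+ba$ is a unit with the same class in $K_1$.

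\begin{lemma}\label{lem-NK}
The following are equivalent: {\rm (a)} $NK_1(B)=0$; {\rm (b)} $1+ty\in\EL(B[t])$ for all $y\in J$; {\rm (c)} $1+J\otimes L\subseteq\EL(B\otimes L)$ for every $k$-algebra $L$. These conditions pass to $B^{op}$ and to all quotient algebras of $B$.
\end{lemma}

\begin{proof}
Clearly (a) implies (b). Assume (b). Substitution gives $1+y\otimes c\in\EL(B\otimes L)$ for $y\in J$ and $c\in L$. If all $y_i$ lie in $J^n$, then $1+\sum y_i\otimes c_i\equiv\prod(1+y_i\otimes c_i)$ modulo $J^{n+1}\otimes L$. So (c) follows by descending induction on $n$.

Assume (c). Since $NK_1(B/J)=0$ and elementary matrices lift, a class in $NK_1(B)$ is represented by a matrix congruent to $1$ modulo $J[t]$. Row and column operations make it diagonal with entries in $1+J[t]$, so the class vanishes. The last assertion is clear from (b).
\end{proof}

The next lemma is standard in algebraic $K$-theory.

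\begin{lemma}\label{lem-trace}
If $NK_1(B)=0$, then $J\subseteq[B,B]$. The converse holds if $k$ has characteristic zero, or if $B=\bigoplus_{n\geq0}B_n$ is graded with $B_0$ semisimple.
\end{lemma}

\begin{proof}
The map $g\mapsto\mathrm{tr}(g(0)^{-1}g'(0))$ is a homomorphism $\GL(B[t])\to B/[B,B]$ sending $1+ty$ to $y$. This proves the first assertion. Now let $J\subseteq[B,B]$.

In characteristic zero we have $B=S\oplus J$, and so $J=[B,J]$. The exponential is a bijection $J[t]\to1+J[t]$. By the Malcev correspondence it maps $[J[t],J[t]]$ onto the commutator subgroup. Hence $z\mapsto[\exp z]\in K_1(B[t])$ is additive. It vanishes on $[u,z]=u(zu)u^{-1}-zu$ for every unit $u\in B$. The units generate $B$ additively, so this map is zero.

In the graded case, let $n\geq1$ and $y\in B_n[t]$. Write $y=\sum[a_i,b_i]$ with homogeneous $a_i,b_i\in B[t]$ whose degrees add up to $n$, where $t$ has degree zero. Then $1+y\equiv\prod(1+a_ib_i)(1+b_ia_i)^{-1}$ modulo $B_{>n}[t]$. Descending induction gives $1+J[t]\subseteq\EL(B[t])$.
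\end{proof}

A dg algebra $\cA$ is {\it connective} if $\cA^i=0$ for $i>0$. We write $\per\,\cA$ and $\cD_{fd}(\cA)$ for the subcategories of the derived category $\cD(\cA)$ formed by the perfect modules and by the modules with finite dimensional total cohomology. These categories and their Verdier quotients carry their canonical dg enhancements. A {\it dg equivalence} is a zigzag of quasi-equivalences between the enhancements. For dg algebras, $\simeq$ denotes a zigzag of quasi-isomorphisms.

Let $\cA$ be connective, $e\in\cA^0$ an idempotent, and $K\subseteq e\cA^0e$ a separable subalgebra with unit $e$, for instance $K=ke$. The {\it derived quotient} is
$$\cA\dq e=T_{\cA}(\cA e\otimes_Ke\cA[1]),\qquad dh=e,$$
where $h=e\otimes e$ has degree $-1$. We recall its properties from \cite{Dri04,BCL18,KY16,KY18}.

\smallskip

(Q1) The cone of $\cA\to\cA\dq e$ lies in the localizing subcategory generated by $e\cA$, and the right action of $e$ on the cohomology of $\cA\dq e$ is zero. These two properties determine the map $\cA\to\cA\dq e$ in $\cD(\cA)$. Restriction identifies $\cD(\cA\dq e)$ with $(e\cA)^\perp=\{X\mid Xe\mbox{ is acyclic}\}$. Moreover, $H^0(\cA\dq e)=H^0\cA/(e)$.

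(Q2) Up to quasi-isomorphism, $\cA\dq e$ depends only on the quasi-isomorphism type of $\cA$ together with the class of $e$ in $H^0\cA$. It is quasi-isomorphic to its corner at $1-e$. The construction commutes with taking opposites, and $(\cA\dq e)\dq e'\simeq\cA\dq(e+e')$ for orthogonal idempotents.

(Q3) Let $\Lambda$ be a semiperfect noetherian algebra of finite global dimension such that $\Lambda/\Lambda e\Lambda$ is finite dimensional. Then $D_{sg}(e\Lambda e)$ is dg equivalent to $\per(\Lambda\dq e)/\cD_{fd}(\Lambda\dq e)$. Indeed, both are the quotient of $\cD^b(\mathrm{mod}\,\Lambda)$ by the thick subcategory generated by $e\Lambda$ and the simple $\Lambda/\Lambda e\Lambda$-modules.

\begin{definition}\label{def-adm}
A connective dg algebra $\cB$ is {\it admissible} if every $H^i\cB$ is finite dimensional, $\cD_{fd}(\cB)\subseteq\per\,\cB$, and $\cB^0$ has a separable subalgebra $S$ mapping isomorphically onto $H^0\cB/\rad\,H^0\cB$. In this case we put $\cC(\cB)=\per\,\cB/\cD_{fd}(\cB)$.
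\end{definition}

No Calabi--Yau condition is imposed.

\section{\large Quotients of algebras of finite global dimension}

Let $B=S\oplus J$ with $S$ separable. Choose a nonzero free $S$-bimodule $M$ of finite rank with a surjection onto $J$. Put
$$O=T_S(M)=\bigoplus_{n\geq0}O_n,\qquad I=\Ker(O\to B),\qquad R=S\oplus I.$$
Fix $\ell\geq1$ with $O_{\geq\ell}\subseteq I\subseteq O_{\geq1}$. Each ideal $O_{\geq n}$ is free of finite rank as a left and as a right $O$-module.

We call an $O$-$S$-bimodule {\it induced} if it has the form $O\otimes_SU$ for an $S$-bimodule $U$. Induced bimodules are projective. The first lemma is a form of Cohn's weak algorithm \cite{Coh85}.

\begin{lemma}\label{lem-induced}
Every sub-bimodule $Z$ of an induced bimodule $O\otimes_SU$ is induced.
\end{lemma}

\begin{proof}
Filter $Z$ by $Z_{\leq n}=Z\cap(O_{\leq n}\otimes_SU)$. Choose an $S$-bimodule complement $U_n$ of $Z_{\leq n-1}+MZ_{\leq n-1}$ in $Z_{\leq n}$. Since $\mathrm{gr}\,Z\subseteq O\otimes_SU$, the map $M\otimes_S\mathrm{gr}_{n-1}Z\to\mathrm{gr}_nZ$ is injective, and its cokernel is $U_n$. So $O\otimes_S\bigoplus U_n\to Z$ is bijective on associated graded modules, hence bijective.
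\end{proof}

By symmetry, $I=U_0\otimes_SO$ for an $S$-bimodule $U_0$. It is finite dimensional, because $O_{\geq\ell}$ is a finitely generated right ideal of finite codimension in $I$.

The next lemma is the only place in the construction where $K$-theory enters.

\begin{lemma}\label{lem-key}
Assume $NK_1(B)=0$. There are an $R$-$O$-bimodule $P$, free of finite rank over $R$, a bimodule surjection $\varphi:P\to O$ and an integer $r$ such that $Z=\Ker(O\otimes_RP\to O)$ satisfies $ZO_{\geq r}=0$.
\end{lemma}

\begin{proof}
Let $\sum\epsilon'\otimes\epsilon''\in S\otimes S$ be a separability element. Thus $\sum\epsilon'\epsilon''=1$ and $\sum s\epsilon'\otimes\epsilon''=\sum\epsilon'\otimes\epsilon''s$ for $s\in S$. Choose a $k$-basis $(m_i)$ of $M$, and define right $S$-linear maps $t_i:M\to S$ by
$$\sum m\epsilon'\otimes\epsilon''=\sum_im_i\otimes t_i(m).$$
They extend to right $O$-linear maps $t_i:O_{\geq1}\to O$ of degree $-1$.

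Consider the $O$-bimodules $H=O\otimes O$ and $H_n=O\otimes O_{\geq n}$. Let $L$ be the free $k$-algebra on the symbols $t_i$. We let $O^{op}$ act on the first factor of $H$ by right multiplication, and $t_i$ on the second factor. An element of $O^{op}\otimes L$ of degree at most $d$ in the $t_i$ then defines bimodule maps $H_{n+d}\to H_n$, and products act as composites. The element $\tau=\sum m_i\otimes t_i$ acts by
$$\tau(o\otimes mo')=\sum om\epsilon'\otimes\epsilon''o'\qquad(m\in M).$$

Let $\mu:H\to O$ be the multiplication. Then $\mu(1-\tau)=0$ on $H_1$. For $o'\in O_j$ and $w\in O_{\geq n}$ with $n\geq1$, the elements $\tau^i(o\otimes o'w)$ with $0\leq i\leq j$ lie in $H_n$, and $\tau^{j+1}(o\otimes o'w)=\tau(oo'\otimes w)$. Hence $xw\equiv\tau(\mu(x)\otimes w)$ modulo $(1-\tau)H_n$ for every $x\in H$. In particular,
\begin{equation}\label{eq-kernel}
(\Ker\,\mu)\,O_{\geq n}\subseteq(1-\tau)H_n.
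\end{equation}

The image of $1-\tau$ in $B^{op}\otimes L$ is elementary by Lemma~\ref{lem-NK}. Elementary matrices lift. So for some $s$ there is an invertible $s\times s$ matrix $u$ over $O^{op}\otimes L$ with
$$p:=gu\equiv1\pmod{I\otimes L},\qquad g=\mathrm{diag}(1-\tau,1,\dots,1).$$
The constant term $u(0)$ is congruent to $1$ modulo $I$. Replacing $u$ by $u\,u(0)^{-1}$, we may assume $p(0)=1$. Choose $d$ larger than the degrees of $u$ and $u^{-1}$. The entries of $p$ lie in $R^{op}\otimes L$, so we can define
$$P=(R\otimes O)^s\big/p\big((R\otimes O_{\geq d})^s\big).$$
Since $p-1$ lowers the degree in the second factor, $(R\otimes O_{<d})^s$ maps bijectively onto $P$. Thus $P$ is free of finite rank over $R$.

Let $\mu_1:H^s\to O$ be $\mu$ applied to the first coordinate. We have $\mu_1p=0$ on $H_d^s$, so $\mu_1$ induces a surjection $\varphi:P\to O$. Finally, $O\otimes_RP=H^s/pH_d^s$, and (\ref{eq-kernel}) gives
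$$(\Ker\,\mu_1)\,O_{\geq2d}\subseteq gH_{2d}^s=pu^{-1}H_{2d}^s\subseteq pH_d^s.$$
So we may take $r=2d$.
\end{proof}

We keep the bimodule $P$ just constructed and regard it as a subspace of $O\otimes_RP$.

\begin{lemma}\label{lem-lattice}
There is an $R$-$O$-sub-bimodule $Z'\subseteq Z\cap P$, finitely generated and projective over $R$, such that $O\otimes_RZ'\to Z$ is injective, $Z/Z'$ is finite dimensional, and $O_{\geq b}Z\subseteq Z'$ for some $b\geq\ell$.
\end{lemma}

\begin{proof}
As an $O$-$S$-bimodule, $O\otimes_RP\cong(O\otimes O_{<d})^s$ is induced, and hence so is $Z$. As a left $O$-module, $Z$ is a direct summand of $O\otimes_RP$, so it is finitely generated.

Put $Z_j=\{z\in Z\mid zO_j=0\}$. Then $Z_0=0$, $Z_r=Z$ and $Z_jM\subseteq Z_{j-1}$. The quotient $Z_j/Z_{j-1}$ embeds in the induced bimodule $\Hom_S(O_{j-1},Z)\cong Z\otimes_S\Hom_S(O_{j-1},S)$. By Lemma~\ref{lem-induced} it is induced, so the filtration splits. Thus $Z_j=\bigoplus_{1\leq i\leq j}O\otimes_SU_i$ with finite dimensional $S$-bimodules $U_i$. Set
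$$Z'=\bigoplus_{j=1}^r(R\cdot O_{j\ell})\otimes_SU_j.$$
Here $R\cdot O_{j\ell}\cong R\otimes_SO_{j\ell}$, and this module lies between $O_{\geq(j+1)\ell}$ and $O_{\geq j\ell}$. Right multiplication by $M$ maps the $j$-th summand into $O_{\geq j\ell}Z_{j-1}\subseteq Z'$. So $Z'$ is a sub-bimodule. It is contained in $O_{\geq\ell}Z\subseteq P$, and the other assertions hold with $b=(r+1)\ell$.
\end{proof}

Now consider the algebra
$$\Gamma=\begin{pmatrix}O&O\\I&R\end{pmatrix}\subseteq M_2(O),\qquad e=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$
We have $\Gamma/\Gamma e\Gamma=O/I=B$. Write right $\Gamma$-modules as rows. The rows $(O_{\geq1},O_{\geq1})$ and $(I,R)$ have sum $(O_{\geq1},O)$ and intersection $(I,I)$. So there is an exact sequence
\begin{equation}\label{eq-res}
0\to(I,I)\to(O_{\geq1},O_{\geq1})\oplus(I,R)\to(O,O)\to B/J\to0.
\end{equation}
It is a resolution by finitely generated projective $\Gamma$-modules, since $I$ and $O_{\geq1}$ are finitely generated projective right $O$-modules.

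\begin{proposition}\label{prop-cut}
Assume $NK_1(B)=0$. There is a homomorphism $\Gamma\to A$ to a finite dimensional algebra which induces a quasi-isomorphism $\Gamma\dq e\to A\dq e$, and such that $B/J$ has projective dimension at most two over $A$. In particular, $A/AeA\cong B$.
\end{proposition}

\begin{proof}
For $n\geq\ell$, let $\mathfrak c_n=M_2(O_{\geq n})$, an ideal of $\Gamma$. Let $\Omega$ be the column $\binom OO$, a $\Gamma$-$O$-bimodule containing $\Gamma e=\binom OR$ as a left submodule. Put $X=\Gamma e\otimes_R(P/Z')$. By Lemma~\ref{lem-lattice}, the sequence
$$0\to\Gamma e\otimes_RZ'\to\Gamma e\otimes_RP\to X\to0$$
is exact. So $X\in\thick(\Gamma e)$ as a left module. The map $\varphi$ induces a bimodule surjection $\varphi:X\to\Omega$. Its kernel $X_0$ has entries $Z/OZ'$ and $(Z\cap P)/Z'$. Hence $X_0$ is finite dimensional, and $\mathfrak c_bX_0=0=X_0O_{\geq r}$.

We first embed $X_0$ in a finite dimensional bimodule which lies in $\thick(\Gamma e)$ as a left module. Choose $v\in P$ with $\varphi(v)=1$, and let $Y\subseteq X$ be the left submodule generated by $e\otimes v$. Then $\varphi$ maps $Y$ isomorphically onto $\Gamma e$. So $W=X/Y$ lies in $\thick(\Gamma e)$, and there is an exact sequence
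$$0\to X_0\to W\to\Omega/\Gamma e\to0.$$
Thus $W$ is finite dimensional, and $\mathfrak c_cW=0$ for $c=b+\ell$. From $\Omega O_{\geq c}=\mathfrak c_c\Omega$ we get $XO_{\geq c}\subseteq\mathfrak c_cX+X_0$. With $n=c+r$ it follows that $XO_{\geq n}\subseteq\mathfrak c_cX\subseteq Y$.

Let $N=\Hom_k(O/O_{\geq n},W)$, with right action $(\nu o)(o')=\nu(oo')$. As a left module it is a finite sum of copies of $W$. The formula $\psi(x)(o)=xo+Y$ defines a bimodule map $\psi:X\to N$ which is injective on $X_0$. Hence $(\varphi,\psi):X\to\Omega\oplus N$ is injective.

Next we tensor this map over $O$ with the row $\Theta=(O_{\geq n},O_{\geq n})$. This is an $O$-$\Gamma$-bimodule, free of finite rank over $O$. We obtain an injective map of $\Gamma$-bimodules
$$X'=X\otimes_O\Theta\longrightarrow\mathfrak c_n\oplus N',\qquad N'=N\otimes_O\Theta,$$
whose first component is surjective. Both $X'$ and $N'$ lie in $\thick(\Gamma e)$ as left modules. We have $\mathfrak c_nN'=0$. We also have $N'\mathfrak c_n=0$, because $\Theta\mathfrak c_n=O_{\geq n}\Theta$. Therefore $X'$ is an ideal of the trivial extension $\Gamma\ltimes N'$, and
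$$A=(\Gamma\ltimes N')/X'$$
is a finite dimensional algebra.

As a complex of left $\Gamma$-modules, the cone of $\Gamma\to A$ is quasi-isomorphic to $\Cone(X'\to N')\in\thick(\Gamma e)$. So $V\to V\otimes^L_\Gamma A$ is a quasi-isomorphism whenever $Ve$ is acyclic. Take $V=\Gamma\dq e$. Then $A\to V\otimes^L_\Gamma A$ has the two properties in (Q1), so the multiplication $V\otimes^L_\Gamma A\to A\dq e$ is a quasi-isomorphism. This gives the first assertion. Taking $V=B/J$, we see that $-\otimes_\Gamma A$ turns (\ref{eq-res}) into a projective resolution of $B/J$ over $A$.
\end{proof}

It remains to make the global dimension finite without changing the quotient. A dg module over $\cE$ is called {\it strictly perfect} if it has a finite filtration whose factors are shifts of direct summands of $\cE$.

\begin{lemma}\label{lem-ordinary}
Let $\cE$ be a finite dimensional connective dg algebra, and $T$ a strictly perfect dg module with $H^i\End^\bullet(T)=0$ for $i>0$. There is a finite dimensional algebra $\Lambda$ with an idempotent $\varepsilon$ such that $(1-\varepsilon)\Lambda(1-\varepsilon)=Z^0\End^\bullet(T)$ and the following hold.

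{\rm (i)} $\Lambda\dq\varepsilon\simeq\End^\bullet(T)$, compatibly with the classes of the elements of $Z^0\End^\bullet(T)$.

{\rm (ii)} $\Lambda\dq\varepsilon$ is a perfect right $\Lambda$-module.

{\rm (iii)} If $\cE$ is an ordinary algebra of finite global dimension and $\thick\, T=\per\,\cE$, then $\gl\,\Lambda<\infty$.
\end{lemma}

\begin{proof}
Suppose that $T$ is built from summands of $\cE[-j]$ with $a\leq j\leq b$. Choose $m$ such that $\cE[-a]$ lies in degrees $\geq m$, and $n>b$ such that $\Hom^i(T,\cE[-n])=0$ for $i\leq0$. Let $\cM$ be the abelian category of finite dimensional dg modules concentrated in degrees $m,\dots,n$, with chain maps as morphisms.

The exact functor $Z\mapsto Z^j$ on $\cM$ is represented by an object $C_j$. We have $C_n=\cE[-n]$. For $m\leq j<n$, the module $C_j$ is the truncation $\tau_{\geq m}\Cone(\mathrm{id}_{\cE[-j-1]})$, which is acyclic. So $\Pi=\bigoplus C_j$ is a projective generator of $\cM$, and
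\begin{equation}\label{eq-Pi}
H^i\Hom^\bullet(T,\Pi)=0\qquad(i\leq0).
\end{equation}
Put $N=T\oplus\Pi$ and $\Lambda=\End_{\cM}(N)$, and let $\varepsilon$ be the projection onto $\Pi$.

(ii) For $a\leq j<n$ there are exact sequences $0\to\cE[-j-1]\to C_j\to\cE[-j]\to0$. Hence there is a bounded exact complex $F=(\cdots\to\Pi_1\to\Pi_0\to T)$ in $\cM$, with $T$ in degree zero and $\Pi_i\in\add\,\Pi$. By (Q1), the perfect complex $Q=\Hom_{\cM}(N,F)$ is isomorphic to $\cQ=\Lambda\dq\varepsilon$ in $\cD(\Lambda)$.

(i) Put $\cA=\tau_{\leq0}\End^\bullet(T)$ and $X=\tau_{\leq0}\Hom^\bullet(T,N)$. Then $X$ is a dg $\Lambda$-$\cA$-bimodule. Let $x\in X$ be the inclusion of $T$. By (\ref{eq-Pi}), $\varepsilon X$ is acyclic. So the maps $\cA\to X\to\cQ\otimes^L_\Lambda X$, with $1\mapsto x\mapsto1\otimes x$, are quasi-isomorphisms.

The map $\cQ\to\cQ\otimes^L_\Lambda X$, $q\mapsto q\otimes x$, is identified with the composite
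$$Q\to\Hom_{\cM}(T,F)\to\mathrm{Tot}\big(\tau_{\leq0}\Hom^\bullet(T,F)\big)=Q\otimes_\Lambda X,$$
where the truncation is applied to each term of $F$. The first map is surjective with acyclic kernel $\Hom_{\cM}(\Pi,F)$. The second is injective, and its cokernel has a finite filtration by shifts of the complexes $\Hom^i(T,F)$, $i<0$. These are exact because $T$ is projective as a graded module. Thus the cycle $1\otimes x$ makes the bimodule $\cQ\otimes^L_\Lambda X$ quasi-isomorphic to the free module of rank one on each side. Both $\cQ$ and $\cA$ are therefore quasi-isomorphic to its derived endomorphism algebra over $\cA$. The compatibility holds since $\lambda x=x\lambda$ for $\lambda\in Z^0\End^\bullet(T)$.

(iii) Now $\cM$ has finite global dimension. The second syzygy of a finitely generated $\Lambda$-module has the form $\Hom_{\cM}(N,Z)$ with $Z\in\cM$. So it suffices to find a finite resolution of $Z$ by objects of $\add\,N$ which stays exact under $\Hom_{\cM}(N,-)$.

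Write $h^i(-)=\Hom_{\cD(\cE)}(T,-[i])$. The object $T$ is silting in $\cD^b(\mathrm{mod}\,\cE)$. By \cite[Lemma 5.3]{KoY14}, the conditions $h^{>0}=0$ and $h^{<0}=0$ define a t-structure on this category. So there is a morphism $U_0\to Z$ which is bijective on $h^i$ for $i\leq0$, with $h^{>0}(U_0)=0$. By \cite[Propositions 2.23 and 2.24]{AI12}, there are triangles
$$U_{j+1}\to T_j\to U_j\to U_{j+1}[1]$$
with $T_j\in\add\,T$, $h^{>0}(U_j)=0$, and $U_j=T_j=0$ for $j\gg0$. Lifting idempotents, we take the $T_j$ in $\add\,T\subseteq\cM$.

Represent $T_0\to U_0\to Z$ by a chain map, and choose a projective cover $\Pi'\to Z$ in $\cM$. We get an exact sequence
$$0\to Z_1\to T_0\oplus\Pi'\to Z\to0.$$
A chain map $T\to Z$ factors through $T_0$ up to homotopy, and the homotopy lifts to $\Pi'$. So the sequence stays exact under $\Hom_{\cM}(N,-)$. Complete the maps $T_0\to T_0\oplus\Pi'$ and $U_0\to Z$ to a morphism of triangles. By (\ref{eq-Pi}) and the five lemma, the resulting map $U_1\to Z_1$ is bijective on $h^i$ for $i\leq0$. So we can repeat the construction. Once $U_j=0$, it continues as the minimal projective resolution of $Z_j$ in $\cM$, which is finite.
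\end{proof}

\begin{proposition}\label{prop-global}
Let $A$ be a finite dimensional algebra and $e$ an idempotent such that the simple $A/AeA$-modules have finite projective dimension over $A$. Then $A\dq e\simeq\Lambda\dq e'$ for a finite dimensional algebra $\Lambda$ of finite global dimension and an idempotent $e'$.
\end{proposition}

\begin{proof}
The conclusion is invariant under taking opposites, so we may assume that the hypothesis holds for left modules. Then there is $d\geq1$ such that, in the minimal projective resolution of any finitely generated right module, all terms from the $d$-th on lie in $\add\,eA$.

Let $G$ be the direct sum of the distinct modules $A/\rad^jA$, $j\geq1$. The algebra $E=\End_A(G)$ has finite global dimension \cite{Aus71}. We identify $\per\,E$ with $K^b(\add\,G)$. From the minimal projective resolution of $G$ form the complex
$$Y=(P_{d-1}\to\cdots\to P_0\to G)$$
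in degrees $0,\dots,d$, and put $T=A\oplus Y$.

Clearly $T$ generates $K^b(\add\,G)$. Let $i>0$. There are no nonzero maps $T\to A[i]$ or $G[-d]\to Y[i]$, for degree reasons. As $H^{>0}(Y)=0$, there are also no nonzero maps $A[-j]\to Y[i]$ in the homotopy category for $j\geq0$. Hence $\Hom(T,T[i])=0$. By Lemma~\ref{lem-ordinary}, the dg algebra $\cA=\tau_{\leq0}\End^\bullet(T)$ is quasi-isomorphic to $\Lambda\dq\varepsilon$ with $\gl\,\Lambda<\infty$. Let $g\in\cA^0$ be the projection onto $eA\oplus Y$. By (Q2), it remains to prove $\cA\dq g\simeq A\dq e$, for then we can take $e'=\varepsilon+g$.

The algebra $A$ is a corner of $\cA$ and of $E$. The restriction $j^*:\cD(\cA)\simeq\cD(E)\to\cD(A)$ has a fully faithful right adjoint $j_*$. The object $j^*Y$ is the $d$-th syzygy of $G$, which has a projective resolution in $\add\,eA$. So $j_*$ maps $(eA)^\perp$ into $(eA\oplus Y)^\perp$. For $Z\in(eA\oplus Y)^\perp$, the cone of $Z\to j_*j^*Z$ is then right orthogonal to all shifts of $A$ and $Y$, so it vanishes. Thus $j^*$ induces an equivalence $\cD(\cA\dq g)\to\cD(A\dq e)$. This functor is restriction along the natural map from $A\dq e$ to the corner of $\cA\dq g$ at the summand $A$ of $T$. That map is therefore a quasi-isomorphism, and the corner is quasi-isomorphic to $\cA\dq g$.
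\end{proof}

\begin{theorem}\label{thm-quotient}
If $B/J$ is separable, then conditions {\rm (i)--(iv)} of Theorem I are equivalent. In characteristic zero, and for positively graded $B$ with $B_0$ semisimple, they are equivalent to $J\subseteq[B,B]$.
\end{theorem}

\begin{proof}
The group $NK_1$ vanishes for finite dimensional algebras of finite global dimension, and hence for their quotients by Lemma~\ref{lem-NK}. So (i) implies (iv). Proposition~\ref{prop-cut} gives (iv)$\Rightarrow$(iii). Taking $H^0$ in Proposition~\ref{prop-global} gives (iii)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial. The last assertion is Lemma~\ref{lem-trace}.
\end{proof}

\section{\large Derived quotients and singularity categories}

We shall build an admissible dg algebra from $\Gamma\dq e$ by adjoining finitely many generators of negative degree. Such generators can always be realized by adding vertices, so the only obstruction is the one in degree zero.

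Fix a separable algebra $S$. In this section a {\it dg $S$-algebra} is a connective dg algebra with a homomorphism from $S$. Idempotents are required to commute with $S$, and derived quotients are formed with $K=Se$.

Let $\cA$ be a dg $S$-algebra, $N$ a dg $S$-$\cA$-bimodule in degrees $\leq0$ which is strictly perfect over $\cA$, and $c:N\to\cA$ a chain map of bimodules. We define two dg $S$-algebras:
$$\cA\langle N,c\rangle=T_{\cA}(\cA\otimes_SN[1]),\qquad \cA'=\begin{pmatrix}\cA&\cA\\N&S\oplus N\end{pmatrix}.$$
In the first, the differential on $\cA\oplus N[1]$ is that of $\Cone(c)$. So this algebra is the universal dg algebra under $\cA$ to which the unit map extends as a bimodule chain map from $\Cone(c)$. In the second, an element of $N$ multiplies elements of $\cA$ and of $N$ from the right through $c$. The other products come from the bimodule structures, and $S$ is embedded diagonally. Let $w\in\cA'$ be the lower diagonal idempotent.

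\begin{lemma}\label{lem-vertex}
{\rm (i)} $\cA'\dq w\simeq\cA\langle N,c\rangle$ as dg $S$-algebras, compatibly with the maps from $\cA$.

{\rm (ii)} Let $V$ be a finite dimensional $H^0\cA$-module annihilated by $c(N^0)$. If $V$ is perfect over $\cA$, then $(V,0)$ is perfect over $\cA'$.
\end{lemma}

\begin{proof}
(i) The upper corner of $\cA'\dq w$ is
$$\cA\oplus\bigoplus_{l\geq0}\cA h\big((S\oplus N)h\big)^lN,$$
with tensor products over $S$. It is the cone of the multiplication map from the two-sided bar construction of the augmented $S$-algebra $S\oplus N$ to $\cA$. Replacing each $S\oplus N$ by $N$ gives the normalized bar construction, and hence a quasi-isomorphic subcomplex. This subcomplex is the dg subalgebra generated by $\cA$ and $hN$, which is $\cA\langle N,c\rangle$.

(ii) The modules $(V,V)$ and $(N,N)$ are induced from perfect $\cA$-modules, so they are perfect. Hence $(0,S)=w\cA'/(N,N)$ is perfect. The kernel $(0,V)$ of $(V,V)\to(V,0)$ lies in $\add\,(0,S)$, and the claim follows.
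\end{proof}

We call a dg $S$-algebra {\it realizable} if it is quasi-isomorphic, as a dg $S$-algebra, to some $\cA\dq e$, where $\cA$ is finite dimensional and all finite dimensional $H^0\cA/(e)$-modules are perfect over $\cA$. Its cohomology groups are then finite dimensional.

For $\cA=O$ and $N=I$ we have $\cA'=\Gamma$. So if $NK_1(B)=0$, Proposition~\ref{prop-cut} and Lemma~\ref{lem-vertex} show that
\begin{equation}\label{eq-Q0}
\cQ_0=T_S(M\oplus U_0[1]),\qquad d:U_0\hookrightarrow O,
\end{equation}
is realizable. Here $I=U_0\otimes_SO$ as before, and $H^0\cQ_0=B$.

Let $U$ be a finite dimensional $S$-bimodule, $q\geq0$, and $z:U\to Z^{-q}\cQ$ a bimodule map. We write $\cQ\langle U\rangle=\cQ\langle U[q]\otimes_S\cQ,z\rangle$. It is obtained by freely adjoining $U$ in degree $-q-1$, with differential $z$.

\begin{lemma}\label{lem-cell}
If $\cQ$ is semi-free over $S$ and realizable, then so is $\cQ\langle U\rangle$.
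\end{lemma}

\begin{proof}
Only realizability needs proof. As $\cQ$ is semi-free, there is a quasi-isomorphism $\cQ\to\cA\dq e$ of dg $S$-algebras. It remains a quasi-isomorphism after adjoining $U$, as one sees by filtering by the number of new letters. So we may replace $\cQ$ by $\cA\dq e$.

Let $F\subseteq\cQ$ be spanned by the words with at most $q$ letters $h$. It contains $\cQ^{-q}$. The quotient $F/\cA$ lies in degrees $\leq-1$ and has a finite filtration by shifts of summands of $e\cA$. Put
$$C=\Cone(z:U[q]\otimes_S\cA\to F).$$
The inclusion $\cA\subseteq C$ splits as a map of graded $S$-$\cA$-bimodules. So $C=\Cone(c:N\to\cA)$ with $N[1]=C/\cA$. The module $N$ is finite dimensional and strictly perfect, and it lies in degrees $\leq0$. The associated dg algebra $\cA'$ is therefore finite dimensional and connective. By Lemma~\ref{lem-vertex}(i) and (Q2),
$$\cA'\dq(e+w)\simeq\cA\langle N,c\rangle\dq e=\cQ\langle N\otimes_{\cA}\cQ,c\otimes1\rangle.$$

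Since $(F/\cA)\otimes_{\cA}\cQ$ is acyclic, the multiplication $F\otimes_{\cA}\cQ\to\cQ$ is a quasi-isomorphism. It gives a quasi-isomorphism
$$C\otimes_{\cA}\cQ\to\Cone(z:U[q]\otimes_S\cQ\to\cQ)$$
which is the identity on $\cQ$. By the universal property we get a homomorphism $\cQ\langle N\otimes_{\cA}\cQ,c\otimes1\rangle\to\cQ\langle U\rangle$. Filtering by tensor length shows that it is a quasi-isomorphism. The perfectness condition follows from Lemma~\ref{lem-vertex}(ii).
\end{proof}

The next proof uses the usual construction of a relative minimal model.

\begin{proposition}\label{prop-realize}
An admissible dg algebra $\cB$ with $NK_1(H^0\cB)=0$ is realizable.
\end{proposition}

\begin{proof}
Write $B=H^0\cB=S\oplus J$. Lift $M\to B$ to a bimodule map $M\to\cB^0$. Then $U_0$ is mapped to boundaries, so we get a homomorphism from the algebra $\cQ_0$ of (\ref{eq-Q0}) to $\cB$.

Consider all homomorphisms $\psi:\cQ\to\cB$ of dg $S$-algebras which are bijective on $H^0$, where $\cQ$ is realizable and semi-free over $S$ on finitely many generators. We have just found one. Both algebras are augmented over $S$. Let $\cQ_+$ be the augmentation ideal, and let $\beta\cQ=\bigoplus_{l\geq0}(\cQ_+[1])^{\otimes_Sl}$ be the bar construction, which computes $S\otimes^L_{\cQ}S$. Define $\beta\cB$ likewise. The module $S$ is perfect over both algebras, so the total cohomology of $\Cone(\beta\psi)$ is finite dimensional. Choose $\psi$ such that its dimension is minimal.

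Suppose that $\psi$ is not a quasi-isomorphism. Let $C=H^{-q-1}\Cone(\psi)$ be the top nonzero cohomology, where $q\geq0$. It is a finite dimensional $B$-bimodule. Filter $\Cone(\beta\psi)$ by the length $l$. The part of length $l\geq1$ has cohomology in degrees $\leq-q-1-l$. Its top cohomology is $C$ for $l=1$. For $l=2$ the cohomology in degree $-q-3$ is spanned by the images of $J\otimes_SC$ and $C\otimes_SJ$, and the bar differential maps these to $C$ by multiplication. Hence the top cohomology of $\Cone(\beta\psi)$ is
$$H^{-q-2}\Cone(\beta\psi)=C/(JC+CJ)\neq0.$$

Choose an $S$-bimodule complement $U$ of $JC+CJ$ in $C$, and lift it to cycles of $\Cone(\psi)$. The two components of these cycles give a map $z:U\to Z^{-q}\cQ$ and an extension $\psi':\cQ\langle U\rangle\to\cB$ of $\psi$. The map $\psi'$ is still bijective on $H^0$, and its source is realizable by Lemma~\ref{lem-cell}. The cone of $\beta\cQ\to\beta(\cQ\langle U\rangle)$ is quasi-isomorphic to $U[q+2]$, represented by the new generators. It maps bijectively onto the top cohomology of $\Cone(\beta\psi)$. So $\Cone(\beta\psi')$ has smaller total cohomology, a contradiction.
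\end{proof}

For the converse we use the $K$-theory of dg categories. For a small dg category $\mathcal T$, put $NK_i(\mathcal T)=\Ker(K_i(\mathcal T\otimes k[t])\to K_i(\mathcal T))$, where $K_i$ is the $K$-theory of perfect modules. Tensoring with $k[t]$ preserves dg quotients. So a dg quotient gives a long exact sequence of the groups $NK_i$, $i\geq0$, by the localization theorem \cite[Theorem 5.1]{Kel06}.

\begin{lemma}\label{lem-Ksg}
{\rm (i)} If $\cB$ is admissible, then $NK_1(\cC(\cB))\cong NK_1(H^0\cB)$.

{\rm (ii)} If $C$ is a finite dimensional algebra, then $NK_1(D_{sg}(C))=0$ and $NK_2(D_{sg}(C))\cong NK_1(C)$.
\end{lemma}

\begin{proof}
Let $\cA$ be $\cB$ or $C$, and put $B=H^0\cA$. The module $B/J$ has a semi-projective resolution over $\cA$ with finitely many generators in each degree. So the perfect modules over $\cD_{fd}(\cA)\otimes k[t]$ form the subcategory $\thick((B/J)[t])$ of $\cD(\cA[t])$. Since $(B/J)[t]$ is hereditary, this consists of all modules whose total cohomology is finitely generated over $B[t]$. It thus has a bounded t-structure with heart $\mathrm{mod}\,B[t]$.

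By the theorem of the heart \cite{Bar15}, its $K$-groups in degrees $\geq0$ are those of this heart, and likewise for $\cD_{fd}(\cA)$ and $\mathrm{mod}\,B$. Quillen's theorem $K_i(\mathrm{mod}\,B[t])\cong K_i(\mathrm{mod}\,B)$, see \cite[Chapter V]{Wei13}, now gives $NK_i(\cD_{fd}(\cA))=0$ for $i\geq0$.

Localization yields $NK_1(\cC(\cB))\cong NK_1(\cB)$. The group $K_1$ of a connective dg algebra is that of its $H^0$ \cite{Wal78}, which proves (i). Localization also yields $NK_{i+1}(D_{sg}(C))\cong NK_i(C)$ for $i\geq0$. Finally, $NK_0(C)=NK_0(C/\rad\,C)=0$, because $K_0$ is unchanged by factoring out a nilpotent ideal.
\end{proof}

\begin{theorem}\label{thm-derived}
For an admissible dg algebra $\cB$, conditions {\rm (i)--(iii)} of Theorem II are equivalent.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is (Q3), and (ii)$\Rightarrow$(iii) follows from Lemma~\ref{lem-Ksg}.

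Assume (iii). By Proposition~\ref{prop-realize}, $\cB\simeq\cA\dq e$, where $\cA$ is a finite dimensional connective dg algebra over which the simple $H^0\cB$-modules are perfect. Apply Lemma~\ref{lem-ordinary} with $\cE=T=\cA$. We get an ordinary finite dimensional algebra $A$ such that $A\dq\varepsilon\simeq\cA$, and $A\dq\varepsilon$ is perfect over $A$. Then $A\dq(\varepsilon+e)\simeq\cB$, and the simple $H^0\cB$-modules are perfect over $A$. Proposition~\ref{prop-global} gives (i).
\end{proof}

\section{\large Applications and examples}

We begin with quotient singularities.

\begin{corollary}\label{cor-quot-sing}
Let $V$ be a finite dimensional vector space and $G\subseteq\GL(V)$ a finite group of order invertible in $k$, acting freely on $V\setminus\{0\}$. Then $D_{sg}(k[[V]]^G)$ is dg equivalent to the singularity category of a finite dimensional algebra.
\end{corollary}

\begin{proof}
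The skew group algebra $\Sigma=k[[V]]\rtimes G$ is semiperfect, noetherian and of finite global dimension. For $e=|G|^{-1}\sum g$ we have $e\Sigma e\cong k[[V]]^G$. Let $\cB$ be the corner of $\Sigma\dq e$ at $1-e$. Its cohomology is that of $\Cone(\Sigma e\otimes^L_{e\Sigma e}e\Sigma\to\Sigma)$, so it is finitely generated over $k[[V]]^G$ in each degree. It vanishes on the punctured spectrum, where the action is free. Hence all $H^i\cB$ are finite dimensional.

The algebra $B=H^0\cB=(k[V]\rtimes G)/(e)$ is positively graded, with $B_0=(1-e)kG\subseteq\cB^0$. Its simple modules are perfect over $\Sigma$, hence over $\cB$. So $\cB$ is admissible, and $\cC(\cB)\simeq D_{sg}(k[[V]]^G)$ by (Q3).

For $g\in G$, a linear form $x$ and $y\in k[V]$, we have $[x,yg]=(x-g(x))yg$. If $g\neq1$, then $1-g$ is bijective on linear forms. So $yg\in[B,B]$ whenever $g\neq1$ and $y$ is homogeneous of positive degree. As $e=0$ in $B$, we also get $y=-\sum_{g\neq1}yg\in[B,B]$. Thus $\rad\,B\subseteq[B,B]$, and we conclude by Lemma~\ref{lem-trace} and Theorem~\ref{thm-derived}.
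\end{proof}

A finite quiver with potential $(Q,W)$ is {\it Jacobi-finite} if its completed Jacobian algebra $B$ is finite dimensional. In this case it is {\it rigid} in the sense of \cite{DWZ08} precisely when $B/[B,B]$ is spanned by the vertices, that is, when $\rad\,B\subseteq[B,B]$. Its cluster category is $\cC(\cB)$, where $\cB$ is the completed Ginzburg dg algebra \cite{Ami09,KeY11}.

\begin{corollary}\label{cor-QP}
Let $k$ have characteristic zero and let $(Q,W)$ be Jacobi-finite. The following are equivalent.

{\rm (i)} $(Q,W)$ is rigid.

{\rm (ii)} Its Jacobian algebra is a quotient of a finite dimensional algebra of finite global dimension.

{\rm (iii)} Its cluster category is dg equivalent to the singularity category of a finite dimensional algebra.
\end{corollary}

\begin{proof}
By \cite{Ami09,KeY11}, the dg algebra $\cB$ is connective, $H^0\cB$ is the Jacobian algebra, $\cD_{fd}(\cB)\subseteq\per\,\cB$, and all $H^i\cB$ are finite dimensional. So $\cB$ is admissible, with $S$ spanned by the vertices. Now apply Theorems~\ref{thm-quotient} and~\ref{thm-derived}.
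\end{proof}

Our proof does not show that the algebra in (iii) can be chosen Gorenstein.

Next we return to eventually homological isomorphisms. These are the functors $F$ for which $\mathrm{Ext}^j(X,Y)\cong\mathrm{Ext}^j(FX,FY)$ for all $X,Y$ and all $j$ beyond a fixed bound.

\begin{corollary}\label{cor-ehi}
Let $A$ and $B$ be finite dimensional algebras over a perfect field whose singularity categories are dg equivalent. Then $A$ is a quotient of a finite dimensional algebra of finite global dimension if and only if $B$ is. This applies whenever there is a $k$-linear, essentially surjective, eventually homological isomorphism $\mathrm{mod}\,A\to\mathrm{mod}\,B$ with adjoints on both sides.
\end{corollary}

\begin{proof}
Lemma~\ref{lem-Ksg} gives $NK_1(A)\cong NK_1(B)$, so Theorem~\ref{thm-quotient} applies. A functor as in the last sentence is exact and induces a singular equivalence by \cite[Theorem I]{Qin22}. Being induced by an exact functor, this is a dg equivalence.
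\end{proof}

The first example shows that quasi-hereditary algebras do not suffice in Theorem I. Paths are composed from left to right.

\begin{example}\label{ex-q}
For $q\in k$, let $B_q$ have vertices $1,2$, arrows $a,b:1\to2$ and $c,d:2\to1$, and relations
$$ad=bc=cb=da=0,\qquad ac=bd,\qquad ca=q\,db.$$
This algebra is graded, with basis $e_1,e_2,a,b,c,d,ac,db$. The arrows are commutators. The commutators of degree two are spanned by $ac-q\,db$ and $ac-db$. Hence $B_q$ is a quotient of a finite dimensional algebra of finite global dimension if and only if $q\neq1$.

However, $B_q$ is never a quotient of a quasi-hereditary algebra. Otherwise, the first ideal in a heredity chain with nonzero image would give a nonzero idempotent $e\in B_q$ with $eJe=0$. There is no such idempotent, since $ac\neq0$ and $db\neq0$.
\end{example}

The second example shows that $NK_1$ gives a stronger obstruction than Lenzing's trace.

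\begin{example}\label{ex-char2}
Let $k$ have characteristic two. Let $B$ be the following deformed preprojective algebra of type $D_4$, see \cite{BES07}. It has vertices $0,1,2,3$ and arrows $u_i:0\to i$, $v_i:i\to0$ for $i=1,2,3$. Writing $x_i=u_iv_i$, the relations are
$$v_iu_i=0,\qquad x_1+x_2+x_3=x_1x_2,$$
together with all paths of length five. The usual preprojective relation has only been changed by a socle element, so $B$ has the usual basis:
$$e_0,\ x_1,\ x_2,\ y;\qquad u_i,\ x_ju_i;\qquad v_i,\ v_ix_j;\qquad e_i,\ s_i;\qquad v_iu_j.$$
Here $i\neq j$, $y=x_ix_j$ and $s_i=v_ix_ju_i$. The element $y$ is independent of $i,j$, and $x_ju_i$, $v_ix_j$, $s_i$ are independent of $j$.

The elements $x_i=[u_i,v_i]$, $y=x_1+x_2+x_3$ and $s_i=y+[v_ix_j,u_i]$ lie in $[B,B]$. Hence $J\subseteq[B,B]$. We show that $NK_1(B)\neq0$ by constructing a determinant in the manner of Dieudonn\'e.

Let $\mathfrak a=J[t]$, and let $\Phi$ be the additive group $k[t]/\{c+c^2\mid c\in k[t]\}$. Define group homomorphisms $\delta_i:e_i+e_i\mathfrak ae_i\to\Phi$ by
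$$\delta_0(e_0+\alpha x_1+\beta x_2+\gamma y)=\gamma+\alpha\beta,\qquad\delta_i(e_i+\gamma s_i)=\gamma\quad(i\neq0).$$
We have $\delta_0(e_0+cx_i)=0$ for all $i$, since the value for $i=3$ is $c+c^2$. Moreover,
\begin{equation}\label{eq-swap}
\delta_i(e_i+ab)=\delta_j(e_j+ba)\qquad(a\in e_i\mathfrak ae_j,\ b\in e_jB[t]e_i).
\end{equation}
This is immediate if $i=j$, or if both vertices are nonzero. In the remaining case, take $a=\lambda u_i+\mu x_ju_i$ and $b=\lambda'v_i+\mu'v_ix_j$. Then both $\delta_0(e_0+ab)$ and $\delta_i(e_i+ba)$ equal $\lambda\mu'+\mu\lambda'$.

Consider endomorphisms $g$ of finite sums of the modules $e_iB[t]$ whose matrices are unitriangular modulo $\mathfrak a$. Eliminate the diagonal entries one at a time by taking Schur complements, and let $\delta(g)$ be the sum of the values of the $\delta_i$ on the pivots. By (\ref{eq-swap}), exchanging two consecutive eliminations does not change this sum. So it is independent of the order.

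Computing $\delta$ of $\left(\begin{smallmatrix}1&X\\-Y&1\end{smallmatrix}\right)$ in two ways gives $\delta(1+XY)=\delta(1+YX)$ whenever $Y$ has entries in $\mathfrak a$. Hence $\delta$ is invariant under $\GL(B[t])$-conjugation on the congruence subgroup $\GL(\mathfrak a)$. For $X,Y$ with entries in $\mathfrak a$, consider
$$\begin{pmatrix}1&1+Y&0\\-X&1&-1\\0&Y&1\end{pmatrix}.$$
Eliminating the blocks in the order $1,3,2$ gives $\delta((1+X)(1+Y))$. The order $2,3,1$ gives $\delta(1+Y)+\delta(1+X)$. So $\delta$ is a homomorphism on $\GL(\mathfrak a)$. It extends to $\GL(B[t])=\GL(\mathfrak a)\rtimes\GL(S[t])$ by zero on the second factor.

Now $\delta(1+ty)=t$, which is nonzero in $\Phi$ because a nonconstant polynomial $c+c^2$ has even degree. Thus $NK_1(B)\neq0$. So $B$ satisfies (\ref{eq-Lenzing}), but it is not a quotient of any finite dimensional algebra of finite global dimension.
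\end{example}

\end{document}
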